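\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\SSS}{\mathfrak{S}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
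\newtheorem{remark}[equation]{Remark}


\begin{document}

\title[Simple groups on log del Pezzo surfaces]
{Simple groups acting on log del Pezzo surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a \emph{log del Pezzo surface} we mean a complex projective surface
$X$ with log terminal singularities and ample $-K_X$. Such a surface is
rational (see \cite{AN}), so its automorphisms lie in the plane Cremona
group. It follows from the work of Dolgachev and Iskovskikh \cite{DI}
that a finite non-abelian simple subgroup of $\Aut(X)$ is the
icosahedral group $\AAA_5$, the Valentiner group $\AAA_6$, or the Klein
group $\PSL_2(7)$ of order $168$. Belousov \cite{Be} described the
surfaces on which these groups act, and the purpose of this note is to
give a short proof of his result. We first recall the surfaces involved.

\begin{example}
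\label{ex:klein}
The group $\PSL_2(7)$ acts on $\PP^2$ and preserves the quartic
$x^3y+y^3z+z^3x=0$. It therefore acts on the double plane
$S_2^{\mathrm k}$ branched over this curve, which is a smooth del Pezzo
surface of degree $2$.
\end{example}

\begin{example}
\label{ex:ruled}
Let $\AAA_5$ act on $\FF_{2n}$, $n\ge1$, leaving invariant a section
$D_0$ disjoint from the negative section. Take an orbit in $D_0$, of
length $k\in\{12,20,30,60\}$, and an integer $a$ with $ak>2n$. Blow up
the orbit, then the $k$ points above it on the proper transform of $D_0$,
and so on, $a$ times in all. Contracting all curves of self-intersection
$\le-2$ gives a surface $F_{2n,ak-2n,a}$. Its singularities are
$\frac1{2n}(1,1)$, $\frac1{ak-2n}(1,1)$ and, when $a>1$, $k$ points of
type $A_{a-1}$.
\end{example}

\begin{example}
\label{ex:plane}
Every faithful action of $\AAA_5$ on $\PP^2$ comes from a real
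three-dimensional representation, and so preserves a smooth conic $C$.
Take an orbit of length $k$ in $C$ and blow up $s+1$ times along $C$ as
in the previous example, where $s\ge0$. Contracting all curves of
self-intersection $\le-2$ gives a surface $\tilde\PP^2_{k,s}$. Its
singularities are $\frac1{k(s+1)-4}(1,1)$ and, when $s>0$, $k$ points of
type $A_s$.
\end{example}

\begin{theorem}[{\cite{Be}}]
\label{main}
Suppose that a group $G$ acts faithfully on a log del Pezzo surface $X$.
\begin{enumerate}
\item For $G=\AAA_5$, if the invariant Picard number $\rho(X)^G$ equals
$1$, then $X$ is isomorphic to one of the surfaces
\[
\PP^2,\qquad S_5,\qquad \PP(1,1,2n),\qquad F_{2n,ak-2n,a},\qquad
\tilde\PP^2_{k,s},
\]
where $S_5$ is the smooth quintic del Pezzo surface.
\item For $G=\PSL_2(7)$, the surface $X$ is isomorphic to $\PP^2$ or to
$S_2^{\mathrm k}$.
\item For $G=\AAA_6$, the surface $X$ is isomorphic to $\PP^2$.
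\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{Be}. It uses the
classification of log terminal singularities, the theory of Du Val del
Pezzo surfaces, and a theorem of Alexeev on smooth pluri-anticanonical
curves. For $\AAA_5$ it runs repeated two-ray games on singular surfaces,
with cases according to the number and types of the fixed points.

We need none of these. All our work is done on the minimal resolution of
$X$ and on its smooth blow-downs, and the only classification of surfaces
that we quote is that of \emph{smooth minimal} $G$-surfaces, which
\cite{Be} uses as well. There are two main steps. First, one intersection
computation determines, for all three groups at once, which orbits on a
minimal del Pezzo surface can be blown up (Proposition~\ref{base}). This
proves (ii) and (iii). Second, for $\AAA_5$ we find an invariant conic or
section $D$ of codiscrepancy $\ge\frac13$. Since orbits on $\PP^1$ have at
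least $12$ points, the fiber components meeting $D$ have codiscrepancy
$<\frac2{12}$. This makes them $(-1)$-curves, and contracting them
undoes the blowups of Examples \ref{ex:ruled} and \ref{ex:plane}.

Several ingredients are taken from \cite{Be}. These are pushing the
codiscrepancy divisor forward to a minimal model; the tangent space,
parity and Hurwitz arguments in Lemma~\ref{orbits}; the reduction to
disjoint $(-3)$-curves and points of multiplicity $\le2$ in
Proposition~\ref{base}, made there for $\AAA_6$ and $\PSL_2(7)$; and the
degree bound on a general fiber in Lemma~\ref{section}.

\section{Preliminaries}

\begin{notation}
From now on $G$ is $\AAA_5$, $\AAA_6$ or $\PSL_2(7)$, acting faithfully on
a log del Pezzo surface $X$. A \emph{$G$-surface} is a projective surface
with a faithful action of $G$. A \emph{$(-n)$-curve} is a curve
$\Gamma\simeq\PP^1$ with $\Gamma^2=-n$. A \emph{minimal section} of the
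Hirzebruch surface $\FF_m$ is a section of self-intersection $-m$. The
\emph{base points} of a birational morphism are the points where its
inverse is undefined. Note that $G$ has no subgroup of index $2$, $3$
or $4$.
\end{notation}

\begin{lemma}
\label{orbits}
Let $V$ be a smooth $G$-surface.
\begin{enumerate}
\item Each orbit in $V$ has at least $6$ points, and at least $9$ if
$G\ne\AAA_5$. In particular, $G$ acts faithfully on each invariant curve.
\item If $G$ acts faithfully on a curve $\Gamma\simeq\PP^1$, then
$G=\AAA_5$, the orbits in $\Gamma$ have length $12$, $20$, $30$ or $60$,
and there is no equivariant map $\Gamma\to\PP^1$ of degree $d$ with
$2\le d\le6$.
\item If a subgroup $\AAA_4\subset G$ preserves a smooth rational curve
$\Gamma\subset V$ and acts faithfully on it, then $\Gamma^2$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stabilizer of a point acts faithfully on the tangent plane. The
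proper subgroups of index $\le5$ in $\AAA_5$, or of index $\le8$ in
$\AAA_6$ or $\PSL_2(7)$, are isomorphic to $\AAA_4$, $\AAA_5$, $\SSS_4$
or the non-abelian group of order $21$. Thus the stabilizer of a point
in a shorter orbit would contain $\AAA_4$ or the group of order $21$.
These two groups are non-abelian and their irreducible representations
have dimension $1$ or $3$, so they do not embed in $\GL_2(\CC)$.

(ii) The first two statements are classical. The ramification divisor of
an equivariant map of degree $d$ is invariant and has degree $2d-2$,
which must therefore be $0$ or at least $12$.

(iii) If $\Gamma^2$ is odd, then the normal bundle of $\Gamma$, twisted by
a power of the tangent bundle of $\Gamma$, is an $\AAA_4$-linearized line
bundle of degree $1$. Its sections form a faithful two-dimensional
representation of $\AAA_4$, which is impossible.
\end{proof}

\begin{construction}
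\label{models}
Let $\pi\colon Y\to X$ be the minimal resolution. It is a rational
$G$-surface, and $\pi^*K_X=K_Y+\Delta_Y$ for an invariant
$\pi$-exceptional $\QQ$-divisor $\Delta_Y$ with coefficients in $[0,1)$.
An irreducible curve $\Gamma\subset Y$ not contracted by $\pi$ has
$K_Y\cdot\Gamma\le\pi^*K_X\cdot\Gamma<0$. As $\pi$ is minimal, it follows
that
\begin{equation}
\label{exc}
\Gamma\text{ is $\pi$-exceptional}\iff K_Y\cdot\Gamma\ge0
\iff\Gamma^2\le-2 .
\end{equation}
In particular, $X=Y$ whenever $-K_Y$ is ample.

A \emph{model} is a smooth projective surface $V$ with a birational
morphism $Y\to V$. It is a \emph{$G$-model} if the action of $G$ descends
to $V$. Blowing up an orbit of base points of $Y\to V$ on a $G$-model
gives another $G$-model. Let $\Delta_V$ be the push-forward of $\Delta_Y$
to a model $V$. Then
\[
L_V:=-(K_V+\Delta_V)
\]
is nef and big, being the push-forward of $-\pi^*K_X$. By the Hodge index
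theorem, $L_V$ has positive intersection with every non-zero nef class.
For an irreducible curve $\Gamma\subset V$ we write $\alpha(\Gamma)$ for
its coefficient in $\Delta_V$. This number does not change when $\Gamma$
is replaced by its proper transform on another model.
\end{construction}

The next lemma is a standard form of the adjunction formula.

\begin{lemma}
\label{adj}
Let $\Gamma$ be an irreducible curve on a model $V$ with
$\Gamma^2=-n\le0$. Put $\alpha=\alpha(\Gamma)$ and
$\beta(\Gamma)=(\Delta_V-\alpha\Gamma)\cdot\Gamma\ge0$. Then
$\Gamma\simeq\PP^1$ and
\[
(1-\alpha)n+\beta(\Gamma)\le2,\qquad \beta(\Gamma)<2 .
\]
In particular, $\alpha\ge\frac13$ if $n\ge3$, and $\alpha\ge\frac12$ if
$n\ge4$.
\end{lemma}

\begin{proof}
Adjunction gives
\[
L_V\cdot\Gamma+(1-\alpha)n+\beta(\Gamma)=2-2p_a(\Gamma).
\]
The three terms on the left are non-negative. The second is positive if
$n>0$. The first is positive if $n=0$, since $\Gamma$ is then nef.
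\end{proof}

\begin{corollary}
\label{sixth}
Let $\Gamma$ and $D$ be irreducible curves on a model which meet each
other. If $\Gamma^2<0$, $\alpha(\Gamma)<\frac16$ and
$\alpha(D)\ge\frac13$, then $\Gamma$ is a $(-1)$-curve.
\end{corollary}

\begin{proof}
For $n=-\Gamma^2$, Lemma~\ref{adj} gives $\frac56n+\frac13<2$, so $n=1$.
\end{proof}

\begin{corollary}
\label{three}
A model $V$ with $K_V^2\le0$ contains a $(-n)$-curve with $n\ge3$.
\end{corollary}

\begin{proof}
The divisor $-K_V=L_V+\Delta_V$ is big and $K_V^2\le0$, so $-K_V$ is not
nef. Take an irreducible curve $\Gamma$ with $K_V\cdot\Gamma>0$. Then
$\Delta_V\cdot\Gamma<0$, hence $\Gamma^2<0$. By Lemma~\ref{adj} we have
$\Gamma\simeq\PP^1$, and so $\Gamma^2=-2-K_V\cdot\Gamma\le-3$.
\end{proof}

We quote the classification of smooth minimal $G$-surfaces. A short
derivation of it is contained in the proof of \cite[Theorem~3.1]{Pr}.

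\begin{theorem}[{\cite{DI}}]
\label{minimal}
Every smooth rational $G$-surface has an equivariant birational morphism
onto a $G$-surface $Z$ of one of the following types:
\begin{itemize}
\item[(A)] $\rho(Z)^G=1$, and either $Z=\PP^2$, or
$(Z,G)=(S_5,\AAA_5)$, or $(Z,G)=(S_2^{\mathrm k},\PSL_2(7))$;
\item[(B)] $Z$ is a Hirzebruch surface and $G=\AAA_5$.
\end{itemize}
\end{theorem}

Fix such a morphism $f\colon Y\to Z$. In case (B) the group $G$ preserves
each ruling of $Z$, and we may assume that it acts faithfully on the base.
Indeed, it acts faithfully on the negative section if there is one, and on
one of the factors if $Z=\PP^1\times\PP^1$.

\section{The Klein and Valentiner groups}

The following proposition holds for all three groups. It settles the two
larger ones and will also be used for $\AAA_5$.

\begin{proposition}
\label{base}
Let $Z$ be of type \textup{(A)} and let $\Sigma\subset Z$ be an orbit of
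base points of $f$. Then $G=\AAA_5$, $Z=\PP^2$, and either $|\Sigma|=6$
or $\Sigma$ lies on the invariant conic $C$.
\end{proposition}

\begin{proof}
If $|\Sigma|<K_Z^2$, then Lemma~\ref{orbits}(i) gives $G=\AAA_5$ and
$Z=\PP^2$, and $|\Sigma|=6$ since $|\Sigma|$ divides $60$. So let
$|\Sigma|\ge K_Z^2$.

Let $\sigma\colon V\to Z$ be the blowup of $\Sigma$, with exceptional
divisor $E$. By Corollary~\ref{three}, $V$ contains a $(-n)$-curve
$\Gamma$ with $n\ge3$, and $\alpha:=\alpha(\Gamma)\ge\frac13$. Let $R$ be
the sum of the distinct translates of $\Gamma$ and let $B=\sigma_*R$.
This is a reduced invariant curve with rational components. We have
\[
B\equiv-\lambda K_Z,\qquad R=\sigma^*B-\mu E,
\]
where $\lambda>0$ is rational and $\mu$ is an integer. Since
$\Delta_Z\ge\alpha B$ and $L_Z$ is big, $\alpha\lambda<1$. In particular,
$\lambda<3$.

We claim that $\lambda<2$. Suppose that $\lambda\ge2$, so that
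$\alpha<\frac12$. Lemma~\ref{adj} gives $n=3$ and
$\beta(\Gamma)\le3\alpha-1<\alpha$. Hence $\Gamma$ meets no other
component of $R$. Thus $K_V\cdot\Gamma=1$ and $R\cdot\Gamma=-3$. With
$d=-\sigma^*K_Z\cdot\Gamma>0$ and $e=E\cdot\Gamma\ge0$ we get
\begin{align*}
0&=(3K_V+R)\cdot\Gamma=(\lambda-3)d+(3-\mu)e,\\
-1&=(2K_V+R)\cdot\Gamma=(\lambda-2)d+(2-\mu)e.
\end{align*}
The first equality forces $\mu<3$, that is, $\mu\le2$. But then the right
side of the second is non-negative. This proves the claim.

Suppose that $Z\ne\PP^2$. Then $K_Z^2\in\{2,5\}$ is square-free, so $K_Z$
is primitive in $\Pic(Z)$ and $\lambda=1$. Hence $B$ has $r\le K_Z^2\le5$
components and $\chi(\OOO_B)=0$. The normalization of $B$ consists of $r$
copies of $\PP^1$, so the $\delta$-invariants of the singular points of
$B$ add up to $r$. Thus $\Sing(B)$ is a non-empty invariant set of at most
$5$ points, contrary to Lemma~\ref{orbits}(i).

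Therefore $Z=\PP^2$ and $\deg B=3\lambda\le5$. If $B$ were reducible, it
would consist of five lines, contrary to Lemma~\ref{orbits}(i) for the
dual plane. So $B$ is an irreducible invariant rational curve, and
$G=\AAA_5$. As $B\cdot C\le10$ and orbits in $C$ have at least $12$
points, $B=C$. Finally, $\Sigma\subset C$ because $\Gamma^2<C^2$.
\end{proof}

Now let $G=\PSL_2(7)$ or $\AAA_6$. Then $Z$ is of type (A), and $f$ has no
base points by Proposition~\ref{base}. Hence $Y=Z$, and $X=Y$ by
\eqref{exc}. This proves parts (ii) and (iii) of Theorem~\ref{main}.

\section{The icosahedral group}

In this section $G=\AAA_5$ and $\rho(X)^G=1$.

Suppose first that $Y=Z$. In case (A) the surface $X=Y$ is $\PP^2$ or
$S_5$. In case (B) we have $\rho(Y)^G=2$, so $\pi$ contracts the negative
section. Its self-intersection is even by Lemma~\ref{orbits}(iii), and
$X\simeq\PP(1,1,2n)$.

From now on we assume that $f$ is not an isomorphism. By
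Proposition~\ref{base}, $Z$ is either $\PP^2$ or a Hirzebruch surface.

\begin{definition}
Let $W$ be a $G$-model, $D_0\subset W$ a smooth irreducible invariant
curve, and $D\subset Y$ its proper transform. The morphism
$g\colon Y\to W$ is a \emph{tower along $D$} if it is a composition of
blowups of orbits lying on the successive proper transforms of $D_0$.
\end{definition}

For a tower we have
\begin{equation}
\label{crepant}
-K_Y=D+g^*A,\qquad\text{where }A=-(K_W+D_0).
\end{equation}
Over each base point of $g$ lies a chain consisting of one $(-1)$-curve
and a number of $(-2)$-curves. By \eqref{exc}, $\pi$ contracts the
$(-2)$-curves but not the $(-1)$-curve. Let $t$ be the number of orbits of
base points of $g$, and let $h$ be the number of orbits of curves
contracted by $\pi$ but not by $g$. Since $X$ is $\QQ$-factorial,
computing $\rho(Y)^G$ from $\pi$ and from $g$ gives
\begin{equation}
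\label{count}
\rho(X)^G+h=\rho(W)^G+t .
\end{equation}

We begin with the case $Z=\PP^2$. Let $H$ denote the class of a line, and
also its pullbacks.

\begin{lemma}
\label{clebsch}
If $Z=\PP^2$, then all base points of $f$ lie on $C$.
\end{lemma}

\begin{proof}
Otherwise, by Proposition~\ref{base}, there is an orbit
$\Sigma=\{P_1,\dots,P_6\}$ of base points. The stabilizer of $P_i$ is
dihedral of order $10$. Being non-abelian, it fixes no tangent direction
at $P_i$, and hence no other point of $\PP^2$. All subgroups of order $10$
are conjugate, so $\Sigma$ is the only orbit of length $6$.

The points $P_i$ are in general position. Indeed, $G$ is $2$-transitive on
$\Sigma$, so all lines $P_iP_j$ contain the same number $q$ of points of
$\Sigma$, and $q-1$ divides $5$. By Lemma~\ref{orbits}(ii), $\Sigma$ lies
on no invariant smooth rational curve. This excludes $q=6$, so $q=2$. It
also excludes a conic through $\Sigma$, which would be smooth and unique.

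So the blowup $V$ of $\Sigma$ is a smooth cubic surface (the Clebsch
cubic, see \cite[\S3]{Pr2}). Let $E_1,\dots,E_6$ be the exceptional curves.
The class $H'=5H-2\sum E_i$ is nef, since it is the pullback of a line
under the contraction of the six conics passing through five of the $P_i$.
As $C$ does not meet $\Sigma$,
\[
0<L_V\cdot H'\le3-12\,\alpha(E_1)-10\,\alpha(C).
\]
Thus $\alpha(E_i)<\frac13$ and $\alpha(C)<\frac13$. By Lemma~\ref{adj}, the
proper transforms of $E_i$ and $C$ on $Y$ have self-intersection $\ge-2$.
An orbit meeting $E_i$ does so in at least $2$ points, and an orbit in $C$
has at least $12$ points. Hence $Y\to V$ has no base points on these
curves. It has none elsewhere, by Proposition~\ref{base} and the
uniqueness of $\Sigma$. Therefore $X=Y=V$ and $\rho(X)^G=2$, a
contradiction.
\end{proof}

\begin{lemma}
\label{plane}
If $Z=\PP^2$, then $X\simeq\tilde\PP^2_{k,s}$ for some $k$ and $s$.
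\end{lemma}

\begin{proof}
Let $D\subset Y$ be the proper transform of $C$. By Lemma~\ref{clebsch},
$D^2\le4-12$, so $\alpha(D)\ge\frac13$. We show that $f$ is a tower
along $D$.

Let $V\ne Z$ be a $G$-model through which $f$ factors, and let
$D_V\subset V$ be the image of $D$. The base points of $V\to Z$ lie on
$C$. Hence $D_V^2<0$, and $D_V$ meets an exceptional curve $\Gamma$ of
$V\to Z$. This curve has at least $12$ translates, all of which meet $D_V$.
By Lemma~\ref{adj},
\[
12\,\alpha(\Gamma)\le\beta(D_V)<2,
\]
so $\Gamma$ is a $(-1)$-curve by Corollary~\ref{sixth}. Its translates are
disjoint, because the exceptional locus of $V\to Z$ is negative definite.
Contracting them, we present $V$ as the blowup of a smaller $G$-model over
$Z$ in an orbit lying on the image of $D$. Starting with $V=Y$ and
repeating, we see that $f$ is a tower.

Now \eqref{crepant} reads $-K_Y=D+H$. By \eqref{exc}, $D$ is the only curve
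contracted by $\pi$ but not by $f$. So $h=1$, and $t=1$ by \eqref{count}.
Thus $f$ and $\pi$ are the blowup and the contraction of
Example~\ref{ex:plane}.
\end{proof}

In the remaining lemmas $Z$ is of type (B). Then $Y$ has an equivariant
fibration $Y\to Z\to\PP^1$, and $G$ acts faithfully on the base. We only
consider models through which this fibration factors, and we write $F$ for
the class of a fiber.

\begin{lemma}
\label{fiber}
If $\Gamma$ is a component of multiplicity one of a fiber on a $G$-model
$V$, then $\alpha(\Gamma)<\frac16$.
\end{lemma}

\begin{proof}
Choose $12$ translates of $\Gamma$ in distinct fibers. Since
$K_V\cdot F=-2$, a reducible fiber contains a $(-1)$-curve other than any
prescribed component of multiplicity one. Ignoring the group action, we
can therefore contract $V$ step by step to a Hirzebruch surface on which
the chosen translates become fibers. For a minimal section $N$ of this
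model, Lemma~\ref{adj} gives $12\,\alpha(\Gamma)\le\beta(N)<2$.
\end{proof}

\begin{lemma}
\label{section}
There is an invariant section $D\subset Y$ with $\alpha(D)\ge\frac13$.
\end{lemma}

\begin{proof}
Let $V\to Z$ be the blowup of one orbit of base points of $f$. This orbit
maps onto an orbit in $\PP^1$, so $K_V^2\le8-12$. By Corollary~\ref{three},
$V$ contains a $(-n)$-curve $\Gamma$ with $n\ge3$, and
$\alpha:=\alpha(\Gamma)\ge\frac13$. The fibers of $V$ are reduced, so
$\Gamma$ is not in a fiber by Lemma~\ref{fiber}. Let $R$ be the sum of the
distinct translates of $\Gamma$. From $L_V\cdot F>0$ we get
\[
\alpha\,R\cdot F<2,\qquad\text{hence}\qquad R\cdot F\le5 .
\]
If $R\ne\Gamma$, then $R$ consists of five sections. The stabilizer
$\AAA_4$ of $\Gamma$ acts faithfully on the base, and so on $\Gamma$. By
Lemma~\ref{orbits}(iii), $n\ge4$. Then $\alpha\ge\frac12$, contrary to
$5\alpha<2$. Thus $\Gamma$ is invariant, and it is a section by
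Lemma~\ref{orbits}(ii). Take $D$ to be its proper transform.
\end{proof}

\begin{lemma}
\label{ruled}
If $Z$ is of type \textup{(B)}, then $X\simeq F_{2n,ak-2n,a}$ for some $n$,
$k$ and $a$.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma~\ref{section}. Suppose that a $G$-model has a
reducible fiber. Exactly one component $\Gamma$ of this fiber meets the
image of $D$, and it has multiplicity one. By Lemma~\ref{fiber} and
Corollary~\ref{sixth}, $\Gamma$ is a $(-1)$-curve. Its translates all meet
the section, so they lie in distinct fibers and can be contracted together.
Starting with $Y$ and repeating, we obtain a tower $g\colon Y\to W$ along
$D$, where $W\simeq\FF_m$. Let $D_0$, $A$, $t$ and $h$ be as in
\eqref{crepant} and \eqref{count}.

Since $\rho(Y)>2$, we have $t\ge1$, and $h=t+1\ge2$ by \eqref{count}. So
there is a curve $\Gamma\ne D$ contracted by $\pi$ but not by $g$. By
\eqref{crepant} and \eqref{exc}, every such curve satisfies
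\begin{equation}
\label{notample}
A\cdot g(\Gamma)\le-K_Y\cdot\Gamma\le0 .
\end{equation}
Thus $A$ is not ample. As $A\cdot F=1$, this means that $A\cdot N\le0$ for
a minimal section $N$ of $W$. We have $N\ne D_0$, because $A\cdot D_0=2$.
Put $d=D_0\cdot N$. Then
\[
2-m-d=A\cdot N\le0,\qquad \tfrac13d\le\beta(N)<2,
\]
that is, $m+d\ge2$ and $d\le5$.

If $m=0$, the second projection of $W$ restricts to an equivariant map
$D_0\to\PP^1$ of degree $d$ with $2\le d\le5$, contrary to
Lemma~\ref{orbits}(ii). So $m>0$ and $N$ is invariant. The invariant set
$D_0\cap N$ has at most $5$ points and is therefore empty. By
Lemma~\ref{orbits}(iii), $m=2n$ is even.

Now $A\equiv N+2F$, which is positive on every irreducible curve other than
$N$. By \eqref{notample} we get $h=2$, and so $t=1$. Thus $g$ consists of
$a$ successive blowups along $D_0$ over a single orbit, of length $k$ say.
Since $\alpha(D)>0$, the curve $D$ is $\pi$-exceptional, so
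$ak-2n=-D^2>0$. By \eqref{exc}, $\pi$ is the contraction of
Example~\ref{ex:ruled}.
\end{proof}

Together with the case $Y=Z$, Lemmas \ref{plane} and \ref{ruled} prove
part (i). This completes the proof of Theorem~\ref{main}.

\begin{remark}
The same formulas show that the surfaces of Examples \ref{ex:ruled} and
\ref{ex:plane} do occur. By \eqref{crepant}, the curves to be contracted
are $D$, the chains of $(-2)$-curves over the blown-up orbit and, in
Example~\ref{ex:ruled}, the negative section. These are mutually disjoint,
so the contraction is a projective surface with cyclic quotient
singularities. Its invariant Picard number is $1$ by \eqref{count}. Its
anticanonical class is effective and non-zero by \eqref{crepant}, and
hence ample.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AN}
V.~Alexeev and V.~V.~Nikulin,
\emph{Del Pezzo and K3 surfaces},
MSJ Memoirs \textbf{15}, Math. Soc. Japan, 2006; arXiv:math/0406536.

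\bibitem{Be}
G.~Belousov,
\emph{Log del Pezzo surfaces with simple automorphism groups},
Proc. Edinb. Math. Soc. \textbf{58} (2015); arXiv:0912.4583.
Our comparisons refer to the arXiv version.

\bibitem{DI}
I.~V.~Dolgachev and V.~A.~Iskovskikh,
\emph{Finite subgroups of the plane Cremona group},
in: Algebra, Arithmetic, and Geometry, Vol.~I,
Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548;
arXiv:math/0610595.

\bibitem{Pr}
Yu.~Prokhorov,
\emph{Quasi-simple finite groups of essential dimension $3$},
arXiv:1703.10780.

\bibitem{Pr2}
Yu.~Prokhorov,
\emph{Icosahedron in birational geometry},
arXiv:2411.15334.

\end{thebibliography}

\end{document}
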